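\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title{Lipschitz Stable Identification of Bounded Measurable Diffusion Coefficients}
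\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recovery of a scalar coefficient $a$ in $-\dv(a\nabla u)=f$ from interior values of solutions is studied when $a$ is only known to be measurable and to lie between two positive constants. In every dimension $d\ge2$, it is shown that $d$ explicit experiments determine $a$ with Lipschitz stability from $H^1$ to $L_q$, $q<2$, provided that the contrast is below a threshold. In a disc, two experiments give Lipschitz stability for every contrast, in a weaker norm and up to a constant factor. The restrictions are necessary: the inverse map has no modulus of continuity for fewer than $d$ experiments, nor for any finite number of them if $d\ge3$ and the contrast is large. The main tool is a multiplicative oscillation estimate for the Jacobian matrix of the solutions. It also shows that at small contrast the Jacobian determinant keeps its sign in all dimensions.
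\end{abstract}

\section{Introduction}

In groundwater flow, electrostatics and heat conduction, the diffusion coefficient describes a heterogeneous material, and there is rarely a reason to believe that it is smooth. The forward problem is well posed as soon as the coefficient is measurable and lies between two positive constants. We ask to what extent the same is true of the inverse problem, in which the coefficient is to be recovered from solutions observed throughout the domain.

Let $D\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and equip $V=H^1_0(D)$ with the norm $\norm{\nabla v}_{L_2(D)}$. For $0<\lambda<\Lambda$ let
\[
 \cA=\{a\in L_\infty(D)\colon \lambda\le a\le\Lambda\}.
\]
We call $\Lambda/\lambda$ the \emph{contrast}. An \emph{experiment} is a pair $(f,\varphi)\in V'\times H^1(D)$, and its outcome for $a\in\cA$ is the weak solution $u_a$ of
\begin{equation}\label{pde}
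 -\dv(a\nabla u_a)=f\quad\text{in }D,\qquad u_a-\varphi\in V.
\end{equation}
The outcomes of $N$ experiments are collected in a map $U_a\colon D\to\R^N$. We write $\nabla U_a$ for the $d\times N$ matrix whose columns are their gradients, and we take divergences column by column. Subtracting the equations for $a,b\in\cA$ gives
\begin{equation}\label{diff}
 \dv(h\nabla U_a)=\dv G,\qquad h:=a-b,\quad G:=b\nabla(U_b-U_a).
\end{equation}
In particular, $\norm{U_a-U_b}_V$ is comparable to $\norm{\dv(h\nabla U_a)}_{V'}$.

We look for finitely many experiments, fixed in advance, such that
\begin{equation}\label{goal}
 \norm{a-b}_{L_q(D)}\le C\norm{U_a-U_b}_V^{\gamma}\qquad\text{for all }a,b\in\cA,
\end{equation}
ideally with $\gamma=1$. There are two difficulties. First, estimates of this type are usually obtained by interpolation with an a priori bound in a smoothness class, and $\cA$ provides none. Second, solving \eqref{diff} for $h$ requires $\nabla U_a$ to be nondegenerate. The corners of a checkerboard show that this matrix need be neither bounded nor boundedly invertible, however small the contrast.

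\subsection{Main Results and Relation to Previous Work}

For one experiment, \eqref{diff} is a transport equation for $h$, and the classical results \cite{Richter,Alessandrini} concern differentiable coefficients. For strictly positive $f$, Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW} proved H\"older stability on balls of $H^s(D)$ for certain $s>1/2$. They asked about injectivity on all of $\cA$ and about the attainability of $\gamma=1$. Bachmayr and Nguyen \cite{BN} allowed sources of non-uniform sign and proved identifiability in $BV\cap C^{0,\alpha}$. They left open under what conditions coefficients in $L_\infty$ are identifiable when $d\ge2$, and which sources lead to favorable exponents.

With several experiments, Lipschitz estimates are known for regular coefficients if the gradients of the solutions span $\R^d$ uniformly \cite{BU,AC}. Closest to our approach is the closed range theory of \cite{ABMS} for operators $h\mapsto\dv(hS)$. It allows a rough $h$, but requires $S$ to be uniformly invertible and piecewise regular. Lipschitz stability is also known on finite-dimensional classes, recently even from a single random experiment \cite{ASS}. We know of no estimate of the form \eqref{goal} on all of $\cA$ for $d\ge2$, with any exponent. We prove the following.
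\begin{enumerate}[(a)]
\item For every $d\ge2$, every $C^{1,\alpha}$ domain and every $q<2$, there are $d$ explicit experiments for which \eqref{goal} holds with $\gamma=1$, provided that the contrast is at most some $K_1>1$ (Corollary \ref{cor}). This is a case of our main result, Theorem \ref{main}, in which $a$ is any measurable function uniformly close to a H\"older continuous one, and $b\in\cA$ is arbitrary.
\item In a disc, two experiments with $f=0$ give Lipschitz stability in $L_q$, for some $q>0$, at \emph{every} contrast. This holds modulo constant factors, which such experiments cannot detect (Theorem \ref{plane}).
\item No modulus of continuity exists on $\cA$ if $N<d$. If $d\ge3$ and the contrast is at least some $K_2<\infty$, none exists for any finite $N$ (Theorem \ref{neg}).
\end{enumerate}
Thus the number of experiments in (a) and (b) is minimal, and a bound on the contrast is needed exactly when $d\ge3$. Our negative results concern stability; we do not decide whether a single experiment is injective on $\cA$. The recent nonuniqueness result \cite{OpenAI} for measurable coefficients concerns boundary measurements and is not used here.

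The proof of (a) also contributes to the question, posed in \cite{AN3}, of finding boundary data for which $\det\nabla U_a$ stays away from zero independently of $a$. In the plane, this determinant is positive a.e.\ for convex boundary data and is locally a Muckenhoupt weight \cite{AN1,AN2}. For $d=3$ it can change sign at high contrast \cite{BMN}. Theorem \ref{jac} shows that at small contrast it keeps its sign in every dimension, and that its inverse is integrable to a high power.

\subsection{A Single Oscillating Source}

We begin with an elementary result which shows that the obstructions in (c) are due to the complete absence of smoothness. Under an a priori bound of any positive order, one source of non-uniform sign is within a logarithm of Lipschitz stability, for any contrast. The proof applies the argument for piecewise constant coefficients in \cite[Theorem 1]{BN} on all dyadic scales. Singular inputs that stand in for many experiments have been used in other inverse problems, for instance in \cite{HLO}.

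Let $r_n(t)=\sign\sin(2^{n+1}\pi t)$. These functions are orthonormal on $(0,1)$, so $F(x)=\sum_{n\ge1}n^{-1}r_n(x_1)$ belongs to $L_2(D)$.

\begin{theorem}\label{single}
Let $f=-\partial_1F$, $\varphi\in H^1(D)$, $0<s<1$ and $M>0$. There is a constant $C$ such that all $a,b\in\cA$ with $H^s(D)$-norms at most $M$ satisfy
\[
 \norm{a-b}_{L_1(D)}\le C\,e\log(2+1/e),\qquad e:=\norm{u_a-u_b}_V ,
\]
where the right side is read as $0$ if $e=0$.
\end{theorem}

\begin{proof}
Let $Q\subset D$ be a dyadic cube of side $2^{-n}$, and let $a_Q,b_Q$ be the means over $Q$. On $Q$, let $v$ be the product of the hat function of $x_1$ with derivative $r_n$ and a rescaled fixed bump function of the other variables. Then $v\in H^1_0(Q)$ and $\abs{\nabla v}\le C$. Since the $r_k$ with $k\ne n$ are orthogonal to $r_n$ on dyadic intervals of length $2^{-n}$, we have $f(v)=c\abs{Q}/n$ with a fixed $c>0$. Divide the weak formulations by $a_Q$ and $b_Q$ and subtract. This gives
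\[
 \frac{\abs Q}{n}\abs{a_Q-b_Q}\le C\int_Q\abs{\nabla(u_a-u_b)}+\abs{a-a_Q}\abs{\nabla u_a}+\abs{b-b_Q}\abs{\nabla u_b}\sdd x .
\]
We sum over $Q$, using the energy estimate and $\sum_Q\norm{a-a_Q}^2_{L_2(Q)}\le CM^22^{-2ns}$, and likewise for $b$. The cubes cover $D$ up to measure $C2^{-n}$, so $\norm{a-b}_{L_1(D)}\le Cn(e+2^{-ns})$. Take the least $n\ge1$ with $2^{-ns}\le e$, or let $n\to\infty$ if $e=0$.
\end{proof}

\section{Coefficients in $L_\infty$}\label{sec:main}

For a set $Q$ of positive measure, $g_Q$ is the mean of $g$ over $Q$, and $\norm{g}_{p,Q}=\abs{Q}^{-1/p}\norm{g}_{L_p(Q)}$. Square matrices are measured in the spectral norm.

\subsection{Lipschitz Stability}

The main theorem asks for regularity only of a reference coefficient $a_0$, and of neither $a$ nor $b$.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $1<q<2$. Suppose that
\begin{enumerate}[{\rm(i)}]
\item $D$ is a $C^{1,\alpha}$ domain,
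\item $a_0\in\cA\cap C^{0,\alpha}(\bar D)$,
\item $N=d$, and $\nabla U_{a_0}$ is in $C^{0,\alpha}(\bar D)$ and invertible at every point of $\bar D$.
\end{enumerate}
Then there are $\eps,C>0$ such that, for all $a,b\in\cA$ with $\norm{a-a_0}_{L_\infty(D)}\le\eps$,
\begin{equation}\label{lip}
 \norm{a-b}_{L_q(D)}\le C\Bigl(\norm{U_a-U_b}_V+\Bigl|\int_D(a-b)\sdd x\Bigr|\Bigr).
\end{equation}
If $\dv(h\nabla U_{a_0})=0$ has no nonzero solution $h\in L_q(D)$, then the integral can be omitted.
\end{theorem}

Suitable experiments exist for every $a_0$.

\begin{cor}\label{cor}
Assume {\rm(i)} and {\rm(ii)}, and let
\[
 \varphi_1=x_1+x_2^3,\qquad\varphi_i=x_i\ \ (2\le i\le d),\qquad f_i=-\dv(a_0\nabla\varphi_i)\ \ (1\le i\le d).
\]
Then \eqref{lip} holds without the integral. In particular, there is $K_1=K_1(D,q)>1$ such that for $\Lambda/\lambda\le K_1$, these boundary data and the sources $f_1=-6\lambda x_2$, $f_2=\dots=f_d=0$ give
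\[
 \norm{a-b}_{L_q(D)}\le C\norm{U_a-U_b}_V\qquad\text{for all }a,b\in\cA.
\]
\end{cor}

\begin{proof}
Here $U_{a_0}=(\varphi_1,\dots,\varphi_d)$ has Jacobian determinant $1$. If $\dv(h\nabla U_{a_0})=0$, then $\partial_ih=0$ for $i\ge2$ and $\partial_1h+6x_2h=0$. Applying $\partial_2$ gives $h=0$. For the last statement, divide coefficients and sources by $\lambda$, apply the first statement with $a_0=1$ and the bounds $1$ and $2$, and put $K_1=1+\min\{\eps,1\}$.
\end{proof}

\begin{remark}
The regularity in (iii) holds if $\varphi_i\in C^{1,\alpha}(\bar D)$ and each $f_i$ is the sum of a bounded function and the divergence of a $C^{0,\alpha}$ field \cite[Theorem 8.34]{GT}. These are the sources considered in \cite{BN}, and their sign plays no role. For constant $a_0$ one may also take $f_i=0$ and $\varphi_i=x_i$. The integral in \eqref{lip} is then needed, because $a$ and its multiples have the same solutions.
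\end{remark}

\begin{remark}
In the situation of Corollary \ref{cor}, suppose that $U_a$ is observed with an error $\eta$ in $H^1(D)$. Then every $b\in\cA$ that fits the observation to accuracy $\eta$ satisfies $\norm{a-b}_{L_q(D)}\le C\eta$. No regularization is required.
\end{remark}

For the rest of this subsection we assume (i)--(iii) and write
\[
 E=\nabla U_a,\qquad E_0=\nabla U_{a_0},\qquad M=\max_{\bar D}\abs{E_0^{-1}}.
\]
Along the way we prove the following bound for the Jacobian matrix.

\begin{theorem}\label{jac}
For every $2<m<\infty$ there are $\eps,C>0$ such that $\norm{a-a_0}_{L_\infty(D)}\le\eps$ implies
\[
 \det E\,\det E_0>0\quad\text{a.e.\ in }D,\qquad\norm{E^{-1}}_{L_m(D)}\le C.
\]
\end{theorem}

We first assemble the tools. For $x\in D$ let $Q(x,r)=D\cap B(x,r)$. We have $\abs{Q(x,r)}\ge cr^d$ for $r\le\diam D$, and hence $\abs{Q(x,2r)}\le\kappa\abs{Q(x,r)}$ for all $r$, with a fixed $\kappa\ge1$. The maximal operator $\cM_tg(x)=\sup_{r>0}\norm{g}_{t,Q(x,r)}$ is bounded on $L_p(D)$ for $p>t\ge1$.

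For a vector field $F\in L_2(D)$ let $TF=\nabla w$, where $w\in V$ solves $\dv(a_0\nabla w)=\dv F$. We apply $T$ to matrices column by column. Two properties of $T$ are classical.
\begin{enumerate}[(T1)]
\item $T$ is bounded on $L_p(D)$ for $2\le p<\infty$; see \cite{AQ}.
\item If $F=0$ on $Q(x,R)$ and $R\le\diam D$, then for $y,z\in Q(x,R/2)$,
\[
 \abs{TF(y)-TF(z)}\le C(\abs{y-z}/R)^\alpha\norm{TF}_{2,Q(x,R)}.
\]
This is the local Schauder estimate \cite[Theorem 8.32, Corollary 8.36]{GT}, combined with local boundedness and the Poincar\'e inequality.
\end{enumerate}
Let $\norm{a-a_0}_{L_\infty(D)}\le\eps$. By \eqref{pde} and (T1), a Neumann series shows that for any fixed $2\le p<\infty$ and small enough $\eps$,
\begin{equation}\label{LS}
 E=E_0+T\bigl((a_0-a)E\bigr),\qquad\norm{E-E_0}_{L_p(D)}\le C\eps.
\end{equation}

\begin{lemma}\label{osclemma}
For $2\le p<\infty$ and $Q=Q(x,r)$,
\[
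 \norm{TF-(TF)_Q}_{p,Q}\le C\sum_{k\ge0}2^{-k\alpha}\norm{F}_{p,Q(x,2^kr)}.
\]
\end{lemma}

\begin{proof}
Let $F_0$ be the restriction of $F$ to $Q(x,2r)$ and, for $k\ge1$, let $F_k$ be its restriction to $Q(x,2^{k+1}r)\setminus Q(x,2^kr)$. Only finitely many $F_k$ are nonzero. By (T1), $\norm{TF_0}_{p,Q}\le C\norm{F}_{p,Q(x,2r)}$. For $k\ge1$, (T2) and the boundedness of $T$ on $L_2$ give
\[
 \osc_Q TF_k\le C2^{-k\alpha}\norm{TF_k}_{2,Q(x,2^kr)}\le C2^{-k\alpha}\norm{F}_{2,Q(x,2^{k+1}r)}.\qedhere
\]
\end{proof}

Given $r_0>0$, we define a truncated sharp function and an averaging operator by
\[
 g^\#(x)=\sup_{r\le r_0}\norm{g-g_{Q(x,r)}}_{1,Q(x,r)},\qquad Sg(x)=g_{Q(x,r_0)}.
\]

\begin{lemma}\label{FS}
For $1<p<\infty$ and $g\in L_p(D)$ we have $\norm g_{L_p}\le C(\norm{g^\#}_{L_p}+\norm{Sg}_{L_p})$, with $C$ independent of $r_0$.
\end{lemma}

\begin{proof}
The Fefferman--Stein inequality on the space of homogeneous type $D$ bounds $\norm g_{L_p}$ by a multiple of $\norm g_{L_1}$ plus the $L_p$-norm of the sharp function formed with all radii; see \cite[Section 2]{DK}. For $r>r_0$, Fubini's theorem and the doubling property give
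\[
 \norm g_{1,Q(x,r)}\le\frac{C}{\abs{Q(x,2r)}}\int_{Q(x,2r)}\norm{g}_{1,Q(y,r_0)}\sdd y\le C\cM_1(g^\#+\abs{Sg})(x).
\]
This controls both the contribution of these radii and $\norm g_{L_1}$.
\end{proof}

Finally, we need Ne\v cas' inequality in the form dual to Bogovski\u\i's estimate \cite[Section III.3]{Galdi}. Let $Q$ have diameter at most $2r$ and be star-shaped with respect to a ball of radius $r/8$. Then for $1<t<\infty$ and $h\in L_t(Q)$,
\begin{equation}\label{necas}
 \norm{h-h_Q}_{L_t(Q)}\le C(d,t)\sup\Bigl\{\int_Qh\dv\Psi\sdd x\colon\Psi\in C_0^\infty(Q,\R^d),\ \norm{\nabla\Psi}_{L_{t'}}\le1\Bigr\}.
\end{equation}
Since $\partial D$ is $C^1$, this applies to all $Q(x,r)$ with $r$ below a threshold depending on $D$.

The idea of the proof is as follows. If $E$ were constant, \eqref{diff} would read $\nabla h=\dv(GE^{-1})$, and \eqref{necas} would give the theorem. The closeness of $E$ to $E_0$ in \eqref{LS} does not suffice for a perturbation argument, since $h$ may concentrate where $E$ is almost singular. However, both \eqref{diff} and the equation in \eqref{LS} may be multiplied from the right by a constant matrix, and we can choose a different one on each ball. After this normalization, $E$ turns out to be close to the identity on \emph{every} small ball. Normalizing harmonic maps by a new matrix on each scale is the idea behind the transformation theorem of Cheeger and Naber \cite{CN}.

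\begin{prop}\label{mult}
For $2\le p<\infty$ and $\delta>0$ there are $r_0,\eps>0$ with the following property. If $\norm{a-a_0}_{L_\infty(D)}\le\eps$, $x\in D$, $r\le r_0$ and $Q=Q(x,r)$, then $\det E_Q\det E_0(x)>0$ and
\begin{equation}\label{multest}
 \norm{EE_Q^{-1}-I}_{p,Q}\le\delta.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\delta$ is so small that $\kappa\delta<1$ and $\beta:=(1-\kappa\delta)^{-1}\le2^{\alpha/2}$. Constants $C$ are independent of $r_0$, while $C_0$ may depend on $r_0$. Neither depends on $\eps$, $x$ or the index $n$ below. Fix $R\in(r_0/2,r_0]$, and put $Q_j=Q(x,2^{-j}R)$ and $P_j=E_{Q_j}$ for $j\in\Z$. It suffices to prove the assertion for each $Q_n$, $n\ge0$, which we do by induction.

By \eqref{LS}, $\norm{E-E_0(x)}_{p,Q_0}\le\eta:=Cr_0^\alpha+C_0\eps$. Suppose that $4M\eta\le\delta$. Then $\abs{P_0E_0(x)^{-1}-I}\le1/2$, so the determinant of $P_0$ has the required sign and $\abs{P_0^{-1}}\le2M$. Moreover, $\norm{EP_0^{-1}-I}_{p,Q_0}\le4M\eta\le\delta$.

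Let $n\ge1$, and assume the assertion for $0\le j<n$. For these $j$, averaging over $Q_{j+1}$ gives $\abs{P_{j+1}P_j^{-1}-I}\le\kappa\delta<1$. Hence $\det P_{j+1}$ has the sign of $\det P_j$, and $\abs{P_jP_{j+1}^{-1}}\le\beta$. Consequently
\[
 \abs{P_jP_n^{-1}}\le\beta^{n-j}\quad(0\le j\le n),\qquad\abs{P_n^{-1}}\le2M\beta^n.
\]
Writing $EP_n^{-1}=(EP_j^{-1})(P_jP_n^{-1})$, and using doubling for $j=n$ and \eqref{LS} for $j<0$, we obtain
\[
 \norm{EP_n^{-1}}_{p,Q_j}\le C\beta^{n-j}\quad(0\le j\le n),\qquad\norm{EP_n^{-1}}_{p,Q_j}\le C_0\beta^n\quad(j<0).
\]
The matrix field $EP_n^{-1}=E_0P_n^{-1}+T((a_0-a)EP_n^{-1})$ has mean $I$ on $Q_n$. Lemma \ref{osclemma} therefore yields
\begin{align*}
 \norm{EP_n^{-1}-I}_{p,Q_n}&\le C(2^{-n}r_0)^\alpha\beta^n+C\eps\sum_{k=0}^n2^{-k\alpha}\beta^k+C_0\eps\,\beta^n\sum_{k>n}2^{-k\alpha}\\
 &\le Cr_0^\alpha+C_0\eps.
\end{align*}
Choosing first $r_0$ and then $\eps$ makes this at most $\delta$ and ensures $4M\eta\le\delta$.
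\end{proof}

The conclusion persists if $r_0$ and $\eps$ are decreased. The next argument is a variant of the Gurov--Reshetnyak lemma \cite{GR}.

\begin{proof}[Proof of Theorem \ref{jac}]
Apply Proposition \ref{mult} with $p=2$ and a $\delta$ to be chosen. Let $\sigma(X)$ denote the smallest singular value of $X$. On $Q=Q(x,r)$, $r\le r_0$, we have $E=(I+\Delta)E_Q$ with $\norm\Delta_{2,Q}\le\delta$, and so $\abs{\sigma(E)-\sigma(E_Q)}\le\abs\Delta\,\sigma(E_Q)$. For $\tau>0$, the bounded function $g=(\sigma(E)+\tau)^{-1}$ thus satisfies
\[
 \abs{g-(\sigma(E_Q)+\tau)^{-1}}\le\abs\Delta\,g\quad\text{on }Q.
\]
Hence $g^\#\le2\delta\cM_2g$. If $\delta$ is small in terms of $m$ and $D$, Lemma \ref{FS} gives
\[
 \norm g_{L_m}\le C\norm{Sg}_{L_m}\le C_0\norm g_{L_1},
\]
where $C_0$ depends on $r_0$ but not on $\eps$ or $\tau$. By \eqref{LS}, the set $\Sigma=\{\sigma(E)<1/(2M)\}$ has measure at most $C\eps^2$. Furthermore,
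\[
 \norm g_{L_1}\le2M\abs D+\abs\Sigma^{1-1/m}\norm g_{L_m}.
\]
For small $\eps$ we conclude that $\norm g_{L_m}\le4C_0M\abs D$. Letting $\tau\downarrow0$ shows that $E$ is invertible a.e.\ and gives the bound for $\abs{E^{-1}}=1/\sigma(E)$. The sign of $\det E$ follows from Proposition \ref{mult} by Lebesgue differentiation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1<t<t_1<q$ and a finite $p\ge q'$ with $1/t\ge1/t_1+1/p$. Define $m>2$ by $1/q=1/2+1/m$. For a $\delta\le1/2$ to be chosen, take $r_0$ and $\eps$ from Proposition \ref{mult}. Decrease them so that \eqref{necas} applies to all $Q=Q(x,r)$ with $r\le r_0$, and so that Theorem \ref{jac} holds.

On such a set $Q$, multiply \eqref{diff} from the right by $E_Q^{-1}$. With $\Delta=EE_Q^{-1}-I$ this gives
\[
 \nabla h=\dv(GE_Q^{-1}-h\Delta)\quad\text{in }Q.
\]
By \eqref{necas}, H\"older's inequality and \eqref{multest},
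\[
 \norm{h-h_Q}_{t,Q}\le C\abs{E_Q^{-1}}\norm G_{t,Q}+C\delta\norm h_{t_1,Q}.
\]
On at least half of $Q$ we have $\abs\Delta\le1$, and there $\abs{E_Q^{-1}}=\abs{E^{-1}(I+\Delta)}\le2\abs{E^{-1}}$. Thus $\abs{E_Q^{-1}}\le4\norm{E^{-1}}_{1,Q}$, and we arrive at the pointwise bound
\[
 h^\#\le C\,\cM_1(E^{-1})\,\cM_tG+C\delta\,\cM_{t_1}h.
\]
Lemma \ref{FS}, the maximal theorem and H\"older's inequality give
\[
 \norm h_{L_q}\le C\norm{E^{-1}}_{L_m}\norm G_{L_2}+C\delta\norm h_{L_q}+C\norm{Sh}_{L_q},
\]
with $C$ independent of $\delta$ and $r_0$. We now fix $\delta$ with $C\delta\le1/2$, which also fixes $r_0$. By Theorem \ref{jac},
\begin{equation}\label{fred}
 \norm h_{L_q}\le C(\norm G_{L_2}+\norm{Sh}_{L_q}),
\end{equation}
uniformly for $a$ near $a_0$.

Suppose that \eqref{lip} fails for every choice of $\eps$ and $C$. After dividing by $\norm{a-b}_{L_q}$, we find $a_n\to a_0$ in $L_\infty(D)$ and pairs $(h_n,G_n)$ that satisfy \eqref{fred} and
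\[
 \dv(h_n\nabla U_{a_n})=\dv G_n,\qquad\norm{h_n}_{L_q}=1,\qquad\norm{G_n}_{L_2}+\Bigl|\int_Dh_n\sdd x\Bigr|\to0.
\]
A subsequence of $h_n$ converges weakly in $L_q$ to some $h$. The operator $S$ has a bounded kernel and is therefore compact on $L_q(D)$, so \eqref{fred} gives $h\ne0$. By \eqref{LS}, $\nabla U_{a_n}\to E_0$ in $L_{q'}$. Hence $\dv(hE_0)=0$ and $\int_Dh\sdd x=0$. Without the integral term, the same reasoning produces a nonzero solution of $\dv(hE_0)=0$, which proves the last statement of the theorem.

It remains to show that a nonzero solution $h\in L_q(D)$ of $\dv(hE_0)=0$ cannot have mean zero. On a ball $B=B(x,r)\subset D$ we have $\nabla h=\dv(h(I-E_0E_0(x)^{-1}))$, and so $\norm{h-h_B}_{q,B}\le Cr^\alpha\norm h_{q,B}$. Thus there is $r_1>0$ such that
\begin{equation}\label{onesign}
 \norm{h-h_B}_{q,B}\le\tfrac12\abs{h_B}
\end{equation}
on the connected set of all $(x,r)$ with $0<r<\min\{r_1,\dist(x,\partial D)\}$. If $h_B=0$, then $h=0$ on $B$. In that case $h$ vanishes on more than half of every nearby ball $B'$, and \eqref{onesign} forces $h_{B'}=0$. The zero set of the continuous function $(x,r)\mapsto h_{B(x,r)}$ is therefore open and closed, and it is empty because $h\ne0$. So all these means have the same sign. It follows that $h\ge0$ a.e.\ or $h\le0$ a.e., and $\int_Dh\sdd x\ne0$.
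\end{proof}

\subsection{Obstructions to Stability}

We now show that the number of experiments in Corollary \ref{cor} cannot be reduced, and that the bound on the contrast cannot be dropped when $d\ge3$. Here $D$ is any bounded Lipschitz domain.

\begin{theorem}\label{neg}
For each $d\ge3$ there is $K_2=K_2(d)<\infty$ such that the following holds. Assume that either
\begin{enumerate}[{\rm(A)}]
\item $N<d$, with any $d\ge2$ and any contrast; or
\item $d\ge3$ and $\Lambda/\lambda\ge K_2$, with any $N$.
\end{enumerate}
Then there is $c_0=c_0(D,\Lambda/\lambda)>0$ such that, for any $N$ experiments and any $\eta>0$, there exist $a,b\in\cA$ with $\norm{U_a-U_b}_V\le\eta$ and
\[
 \abs{\{b/a\ge1+c_0\}}\ge c_0,\qquad\abs{\{b/a\le1-c_0\}}\ge c_0.
\]
\end{theorem}

In particular, $\inf_{c>0}\norm{b-ca}_{L_q(D)}$ stays bounded below as $\eta\to0$, for every $q>0$. Both cases rest on the fact that fine layers are invisible wherever the gradients fail to span $\R^d$.

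\begin{lemma}\label{layers}
Let $O\subset D$ be open, let $\Xi\in L_2(O,\R^{d\times N})$ have rank less than $d$ a.e., and let $\eta>0$. There is $\chi\colon D\to\{-1,0,1\}$, vanishing outside $O$ and taking each of the values $\pm1$ on a set of measure at least $\abs O/3$, such that $\norm{\dv(\chi\Xi)}_{V'}\le\eta$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint open cubes $O_l\subset O$ of total measure at least $\frac34\abs O$, constant matrices $\Xi_l$ of rank less than $d$, and $\zeta_l\in C_0^\infty(O_l)$, such that $\Xi'=\sum_l\zeta_l\Xi_l$ satisfies $\norm{\Xi-\Xi'}_{L_2(O)}\le\eta/2$. This is possible because the means of $\Xi$ on small cubes approximate $\Xi$ in $L_2$, and each mean is within $\norm{\Xi-\Xi_{O_l}}_{2,O_l}$ of a matrix of rank less than $d$.

Pick $n_l\ne0$ with $n_l^T\Xi_l=0$. Let $\chi_k=\sign\sin(k\,n_l\cdot x)$ on $O_l$, and $\chi_k=0$ elsewhere. Then $\dv(\chi_k\Xi')=\chi_k\dv\Xi'$ tends to zero weakly in $L_2(D)$, hence strongly in $V'$. Take $\chi=\chi_k$ with $k$ large.
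\end{proof}

For case (B) we need a periodic medium in which one corrector is constant on an open set. The first step of the construction is a version, for measurable coefficients, of the mode switching in the counterexamples to unique continuation of Pli\'s and Miller \cite{Plis,Miller}.

\begin{prop}\label{shield}
For $d\ge3$ there are a $\Z^d$-periodic, bounded, measurable, symmetric and uniformly elliptic matrix field $A$, an open ball $\omega\Subset(0,1)^d$, and a Lipschitz solution of $\dv(A\nabla u)=0$ in $\R^d$ with $u-x_1$ periodic, such that $A=I$ and $\nabla u=0$ on $\omega$.
\end{prop}

\begin{proof}
Call a pair $(u,J)$ admissible if $u$ is Lipschitz, $J$ is bounded, $\dv J=0$, and $J\cdot\nabla u\ge c(\abs J^2+\abs{\nabla u}^2)$ a.e.\ for some $c>0$. In this case $J=A\nabla u$, where
\[
 A=\frac{JJ^T}{J\cdot\nabla u}+I-\frac{\nabla u\,\nabla u^T}{\abs{\nabla u}^2}\quad\text{if }\nabla u\ne0,\qquad A=I\quad\text{if }\nabla u=0,
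\]
is bounded and uniformly elliptic. Admissibility is preserved if $u$ and $J$ are multiplied by positive constants. It is also preserved under diffeomorphisms with bounded derivative and inverse derivative, if $J$ is transformed as a flux density. We construct an admissible pair in $\R^3$ that equals $(x_1,e_1)$ outside a ball and vanishes on an open set. Rescaling, periodic extension and the addition of $d-3$ passive variables then give the proposition.

\emph{Step 1: extinction in a slab.} Let $\T=\R/2\pi\Z$, and use coordinates $(\theta,\psi,t)$ on $\T^2\times(0,\infty)$. For Lipschitz functions $p_1,s_1,p_2,s_2$ of $t$, set
\begin{align*}
 u&=p_1\cos\theta+p_2\cos2\psi,\\
 J&=\bigl(-s_1'\sin\theta,\ -\tfrac12s_2'\sin2\psi,\ s_1\cos\theta+s_2\cos2\psi\bigr).
\end{align*}
Then $\dv J=0$. On $[0,t_1+1]$, with $t_1>1$, take
\[
 p_1=-s_1=\zeta_1e^{-t},\qquad p_2=-2s_2=\beta\zeta_2e^{-t/2}.
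\]
Here $\zeta_2$ rises linearly from $0$ to $1$ on $[0,1]$, $\zeta_1$ falls linearly from $1$ to $0$ on $[t_1,t_1+1]$, and both equal $1$ otherwise.

On $[1,t_1]$ we have $J=\operatorname{diag}(1,\frac1{16},1)\nabla u$. On $[0,1]$ the first mode satisfies this relation and has a gradient of length $e^{-t}$, while the second contributes $O(\beta)$ to $\nabla u$ and $J$. So the pair is admissible there for a small fixed $\beta\in(0,1)$. On $[t_1,t_1+1]$ the second mode satisfies the relation and has a gradient of length at least $\frac12\beta e^{-t/2}$, while the first contributes $O(e^{-t})$. So the pair is admissible there for large $t_1$.

On $[t_1+1,L]$, where $L=t_1+1+\log4$, keep $p_1=s_1=0$, and continue $p_2$ and $s_2$ continuously as multiples of $e^{-2t}$ and $e^{-t}$, respectively. Then
\[
 J\cdot\nabla u=s_2p_2'\cos^22\psi+s_2'p_2\sin^22\psi>0,
\]
so the pair is admissible on all of $\T^2\times(0,L)$. With $\mu=p_2(L)\in(0,\frac1{16})$, the traces of $(u,J\cdot e_t)$ are
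\[
 (\cos\theta,-\cos\theta)\quad\text{at }t=0,\qquad(\mu\cos2\psi,-2\mu\cos2\psi)\quad\text{at }t=L.
\]
We can therefore continue on $[L,\frac32L]$ by $\mu u(2\psi,2\theta,2(t-L))$ and $2\mu J(2\psi,2\theta,2(t-L))$, with the first two components of $J$ interchanged. The admissibility constant is unchanged. Repeating this fills $[0,2L)$. Since $2\mu<1$, the functions $u$, $\nabla u$ and $J$ tend to zero uniformly as $t\uparrow2L$, and we extend them by zero.

\emph{Step 2: insertion into a uniform field.} In cylindrical coordinates $(R,\theta,z)$, let $\mathcal T$ be the solid torus $(R-2)^2+z^2\le1$, with outer normal $\nu$. For $\tau\ge0$, let $u$ be the harmonic function outside $\mathcal T$ with $u=\tau\cos\theta$ on $\partial\mathcal T$ and $u-x_1\to0$ at infinity. By rotational symmetry and uniqueness, $u=v(R,z)\cos\theta$. For $\tau=0$, the maximum principle gives $u>0$ on $\{x_1>0\}\setminus\mathcal T$, and Hopf's lemma gives $\partial_\nu v>0$ on $\partial\mathcal T$. As $v$ depends affinely on $\tau$, this inequality persists for a small $\tau>0$, which we fix. Outside $\mathcal T$ we put $J=\nabla u$.

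Parametrize the meridian circle by $\psi\in\T$ in such a way that $R\,\partial_\nu v\sdd\ell=\tau'\sdd\psi$, where $\ell$ is arc length and $\tau'>0$ is constant. The flux of $J$ into $\mathcal T$ is then $-\tau'\cos\theta\sdd\theta\sdd\psi$. Extend $\theta$ and $\psi$ constantly along normals to the shell at distance between $\frac12$ and $1$ from the core circle. Let $t$ be the affine function of this distance that equals $0$ on $\partial\mathcal T$ and $2L$ on the inner boundary. On the shell we use the pair from Step 1, with $u$ multiplied by $\tau$ and $J$ by $\tau'$. On the rest of $\mathcal T$ we use zero. Traces and normal fluxes match, so the pair is admissible in $\R^3$.

\emph{Step 3: truncation.} At infinity, $w=u-x_1$ satisfies $w=O(\abs x^{-1})$ and $\nabla w=O(\abs x^{-2})$. Let $\zeta$ be a radial cutoff that equals $1$ for $\abs x\le\varrho$ and $0$ for $\abs x\ge2\varrho$, with $\abs{\nabla\zeta}\le C/\varrho$. The function $\nabla\zeta\cdot\nabla w$ is $O(\varrho^{-3})$ and odd in $x_1$, so it has mean zero on the annulus $\varrho<\abs x<2\varrho$. By Bogovski\u\i's theorem and Morrey's inequality, it equals $\dv Z$ for some $Z\in W^{1,4}_0$ of the annulus with $\norm Z_{L_\infty}=O(\varrho^{-2})$. For $\abs x>\varrho$ replace $(u,J)$ by $(x_1+\zeta w,\ e_1+\zeta\nabla w-Z)$. The new $J$ is divergence free, and both $J$ and $\nabla u$ equal $e_1+O(\varrho^{-2})$ in this region. For large $\varrho$ the pair is admissible.
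\end{proof}

We use two facts from homogenization.
\begin{enumerate}[(H1)]
\item Let $A$ be periodic, and let $P(y)$ be the matrix whose $j$-th column is the gradient of the solution of $\dv(A\nabla w)=0$ with $w-y_j$ periodic. The solutions $U_n$ of \eqref{pde} with coefficient $A(nx)$ converge weakly in $H^1(D)$ to some $U_*$. For every ball $B\Subset D$ and every $\Phi\in C_0^\infty(D,\R^{d\times N})$,
\[
 \limsup_{n\to\infty}\norm{\nabla U_n-P(n\,\cdot)\Phi}_{L_2(B)}\le C\norm{\nabla U_*-\Phi}_{L_2(D)},
\]
with $C$ independent of $\Phi$. This is the corrector theorem \cite{MT}.
\item Every bounded, symmetric, uniformly elliptic matrix field on $D$ is the $H$-limit of scalar coefficients, whose upper and lower bounds depend only on its ellipticity constants and on $d$ \cite{MS}. Moreover, $H$-convergence is local and implies weak convergence of the solutions of \eqref{pde} \cite{MT}.
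\end{enumerate}

\begin{proof}[Proof of Theorem \ref{neg}]
In case (A), let $a=(\lambda+\Lambda)/2$, and apply Lemma \ref{layers} with $O=D$ and $\Xi=\nabla U_a$. Put $b=a+\frac12(\Lambda-\lambda)\chi$. By \eqref{diff}, $\norm{U_a-U_b}_V\le C\eta$.

In case (B), take $A$ and $\omega$ from Proposition \ref{shield}. The first column of $P$ vanishes on $\omega$. Let $\lambda_0\le\frac12$ and $\Lambda_0\ge\frac32$ be bounds furnished by (H2) for the ellipticity constants of $A$, and set $K_2=\Lambda_0/\lambda_0$. After multiplying all coefficients and sources by a constant, we may assume $[\lambda_0,\Lambda_0]\subset[\lambda,\Lambda]$.

Fix balls $B\Subset D$ and $\omega'\Subset\omega$, and let
\[
 O=B\cap n^{-1}(\omega'+\Z^d),\qquad O'=D\cap n^{-1}(\omega+\Z^d),\qquad\Xi=P(n\,\cdot)\Phi.
\]
The matrix $\Xi$ has rank less than $d$ on $O$. By (H1), we can choose $\Phi$ and then $n$ such that $\norm{\nabla U_n-\Xi}_{L_2(O)}\le\eta$ and $\abs O\ge\frac12\abs B\abs{\omega'}$.

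By (H2), there are scalar $a_k$ with values in $[\lambda_0,\Lambda_0]$ that $H$-converge to $A(n\,\cdot)$. Since this limit equals $I$ on $O'$ and $\abs{\partial O'}=0$, locality allows us to assume $a_k=1$ on $O'$. The differences $U_{a_k}-U_n$ are harmonic in $O'$ and tend to zero weakly, so their gradients tend to zero in $L_2(O)$. For $a=a_k$ with $k$ large, we thus have $\norm{\nabla U_a-\Xi}_{L_2(O)}\le2\eta$. Take $\chi$ from Lemma \ref{layers} and put $b=a+\frac12\chi$. Then $b\in\cA$, and
\[
 \lambda\norm{U_a-U_b}_V\le\tfrac12\norm{\dv(\chi\nabla U_a)}_{V'}\le\tfrac32\eta.
\]
In both cases $b/a$ has the stated properties, and $\eta$ is arbitrary.
\end{proof}

\section{Stability in the Two-Dimensional Case}\label{sec:2d}

In the plane no bound on the contrast is needed. Throughout this section, $D$ is the unit disc, $N=2$, $f_i=0$ and $\varphi_i=x_i$. Constants depend only on $K=\Lambda/\lambda$.

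\begin{theorem}\label{plane}
For every $K>1$ there are $q\in(0,1)$ and $C>0$ with the following property. For all $a,b\in\cA$ there is a constant $\bar\rho\in[1/K,K]$ such that
\[
 \norm{b/a-\bar\rho}_{L_q(D)}\le C\norm{U_a-U_b}_V.
\]
In particular, $\norm{b/a-\bar\rho}_{L_1(D)}\le C\norm{U_a-U_b}_V^q$.
\end{theorem}

By conformal invariance and the Kellogg--Warschawski theorem, the same holds on any simply connected $C^{1,\alpha}$ domain, with the components of a Riemann map as boundary data and with $C$ depending on the domain.

We normalize $\lambda=1$ and write $U_a=U=(u_1,u_2)$. Let $W=(w_1,w_2)$ consist of the stream functions, so that $\nabla w_i$ is the rotation of $a\nabla u_i$ by $\pi/2$, and $W(0)=0$. By Meyers' theorem \cite{Meyers}, $\norm{\nabla U}_{L_p(D)}+\norm{\nabla W}_{L_p(D)}\le C$ for some $p>2$. Thus $U$ and $W$ are bounded and H\"older continuous on $\bar D$, uniformly in $a$.

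The proof uses $W$ as a change of variables. This map need not be quasiconformal, and the next lemma provides a substitute. Its interior part goes back to Alessandrini and Nesi \cite{AN1,AN2}. We include a proof because we need bounds up to the boundary. Put $d_x=1-\abs x$ and $j=\abs{\det\nabla W}$.

\begin{lemma}\label{stream}
The map $W$ is a homeomorphism of $D$ onto an open set $\Omega$. There are $c,\tau,C>0$ such that $\int_Dj^{-\tau}\sdd x\le C$ and
\begin{equation}\label{inner}
 W\bigl(B(x,d_x/8)\bigr)\supset B\bigl(W(x),c\,d_x^{2K}\bigr)\qquad\text{for all }x\in D.
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\ne0$, the map $F_\xi=\xi\cdot U+\mathrm i\,\xi\cdot W$ is $K$-quasiregular. Let $\abs\xi=1$. By Sto\"\i low factorization \cite{AIM}, $F_\xi=g\circ\chi$, where $\chi$ is a $K$-quasiconformal self-map of $D$ fixing $0$, and $g$ is holomorphic. By Mori's theorem \cite{Ahlfors}, $\chi$ and $\chi^{-1}$ are H\"older continuous on $\bar D$ with exponent $1/K$ and constant $16$.

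On $\partial D$, the function $\operatorname{Re}g=\xi\cdot\chi^{-1}$ is strictly monotone on each of two complementary arcs. So the curve $g(\partial D)$ consists of two graphs. It is nowhere dense and winds at most once around any point. By the argument principle and the open mapping theorem, $g$ is injective, and hence so is $F_\xi$.

The function $\operatorname{Re}g$ is H\"older continuous on $\bar D$ with uniform constants and takes the values $\pm1$. Its oscillation on a fixed smaller disc is therefore at least $1$, and Koebe's growth theorem gives $\abs{g'(0)}\ge c$. The distortion and one-quarter theorems then yield
\[
 \abs{g(z)-g(z')}\ge c(1-\abs z)\min\{\abs{z-z'},1-\abs z\}.
\]
Together with Mori's theorem, this shows that
\begin{equation}\label{Flow}
 \abs{F_\xi(x)-F_\xi(y)}\ge c\,d_x^K\min\{\abs{x-y},d_x\}^K.
\end{equation}
For any invertible matrix $L$, choosing $\xi$ orthogonal to $L(U(x)-U(y))$ gives
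\begin{equation}\label{Wlow}
 \abs{LW(x)-LW(y)}\ge\min_{\abs\xi=1}\abs{F_{L^T\xi}(x)-F_{L^T\xi}(y)}.
\end{equation}
With $L=I$, \eqref{Flow} and \eqref{Wlow} show that $W$ is injective. By invariance of domain it is a homeomorphism onto an open set, and \eqref{inner} follows.

Now let $Q$ be a square with center $x$ and side $2r$, where $r\le d_x/8$. For a $K$-quasiconformal map $F$ on $D$ we have, after decreasing $p>2$ if necessary,
\begin{equation}\label{qs}
 r\norm{\nabla F}_{p,Q}\le C\osc_{B(x,4r)}F\le C\min_{\abs{y-x}=r}\abs{F(y)-F(x)}\le Cr\norm{\nabla F}_{2,Q}.
\end{equation}
These inequalities follow, in turn, from the $L_p$ Caccioppoli inequality, local quasisymmetry and the area formula; see \cite[Chapters 3 and 5]{AIM}. No $F_\xi$ is constant on $Q$, so we can choose an invertible $L$ with $\norm{\nabla(\xi\cdot LW)}_{2,Q}=1$ for all unit vectors $\xi$. Note that $\abs{\nabla F_{L^T\xi}}$ is pointwise comparable to $\abs{\nabla(\xi\cdot LW)}$. By \eqref{qs} and \eqref{Wlow}, $\norm{\nabla(LW)}_{p,Q}\le C$, and $LW(Q)$ contains a disc of radius $cr$. The area formula, which is valid in $W^{1,p}$ for $p>2$, now gives
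\[
 \abs{\det L}\,\norm j_{p/2,Q}\le C,\qquad\abs{\det L}\,j_Q\ge c.
\]
Thus $j$ satisfies a reverse H\"older inequality on $Q$, and likewise on all its subsquares. By \cite{CF}, there is $\tau>0$ with $\norm{1/j}_{\tau,Q}\le C/j_Q$, and this remains true for smaller $\tau$. For $r=d_x/8$, \eqref{inner} gives $j_Q\ge c\,d_x^{4K-2}$. Covering $D$ by such squares with bounded overlap, we find
\[
 \int_Dj^{-\tau}\sdd x\le C\int_Dd_x^{-(4K-2)\tau}\sdd x,
\]
which is finite if $(4K-2)\tau<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $\theta=\tau/(1+\tau)$. By H\"older's inequality, Lemma \ref{stream} and the area formula,
\begin{equation}\label{comp}
 \norm{g\circ W}_{L_n(D')}\le C\norm g_{L_{n/\theta}(W(D'))}
\end{equation}
for all open $D'\subset D$, all Borel functions $g$ and each fixed $n>0$. Being a homeomorphism that is differentiable a.e., $W$ has a Jacobian determinant of constant sign.

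Put $\rho=b/a$, $\tilde\rho=\rho\circ W^{-1}$ and $e=\norm{U_a-U_b}_V$. Since $f_i=0$, \eqref{diff} reads $\dv(\rho\,a\nabla U)=-\dv G$. We test this equation with $\psi\circ W$, where $\psi\in C_0^\infty(\Omega)$. By the definition of $W$,
\[
 a\nabla u_1\cdot\nabla(\psi\circ W)=-(\partial_2\psi\circ W)\det\nabla W,\qquad a\nabla u_2\cdot\nabla(\psi\circ W)=(\partial_1\psi\circ W)\det\nabla W.
\]
Changing variables and using \eqref{comp} with $1/n=1/2-1/p$, we obtain for $i=1,2$
\[
 \Bigl|\int_\Omega\tilde\rho\,\partial_i\psi\sdd y\Bigr|\le\norm G_{L_2}\norm{\nabla W}_{L_p}\norm{(\nabla\psi)\circ W}_{L_n}\le Ce\norm{\nabla\psi}_{L_{n/\theta}(\Omega)}.
\]
Apply \eqref{necas} with $t'=n/\theta$. As $\Omega$ is bounded, this gives
\begin{equation}\label{disc}
 \norm{\tilde\rho-\tilde\rho_B}_{L_1(B)}\le Ce\qquad\text{for every disc }B\subset\Omega.
\end{equation}

Let $D_k=\{x\in D\colon d_x>2^{-k}\}$ and $\varrho_k=c\,2^{-2Kk}$, with $c$ from \eqref{inner}, so that $B(z,\varrho_k)\subset\Omega$ for $z\in W(D_k)$. Let $\bar\rho\in[1/K,K]$ be the mean of $\tilde\rho$ over $B(0,\varrho_1)$. For $k\ge1$, cover the bounded connected set $W(D_k)$ by at most $C\varrho_k^{-2}$ discs $B(z_l,\varrho_k/2)$ with $z_l\in W(D_k)$ and $z_0=0$.

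If two of these discs intersect, then by \eqref{disc} the means of $\tilde\rho$ over the doubled discs differ by at most $Ce\varrho_k^{-2}$. The mean over $B(0,\varrho_k)$ differs from $\bar\rho$ by at most the same amount. By connectedness, all these means are within $Ce\varrho_k^{-4}$ of $\bar\rho$. Summing \eqref{disc} over the cover and using \eqref{comp} with $n=\theta$, we get
\[
 \norm{\rho-\bar\rho}_{L_\theta(D_k)}\le C\norm{\tilde\rho-\bar\rho}_{L_1(W(D_k))}\le Ce\,2^{8Kk}.
\]
Finally, $D_0=\emptyset$ and $\abs{D_k\setminus D_{k-1}}\le C2^{-k}$. For $q<\theta$, H\"older's inequality gives
\[
 \int_D\abs{\rho-\bar\rho}^q\sdd x\le Ce^q\sum_{k\ge1}2^{-k(1-q/\theta)}\,2^{8Kkq},
\]
and the series converges if $q$ is small. The $L_1$ bound follows because $\abs{\rho-\bar\rho}\le K$.
\end{proof}

\section{Conclusions and Open Problems}

Interior data can determine a diffusion coefficient with Lipschitz stability under no assumption other than the bounds needed for the forward problem. This takes $d$ experiments, and fewer give no uniform stability at all. The role of the contrast depends on the dimension. For a ball $D$, let $K_*$ be the supremum of the contrasts at which finitely many experiments control $\inf_{c>0}\norm{b-ca}_{L_1(D)}$ on $\cA$ by some modulus of continuity. Our results show that $K_*=\infty$ if $d=2$, whereas $1<K_*<\infty$ if $d\ge3$.

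The thresholds $K_1$ and $K_2$ obtained here are not explicit, and the value of $K_*$ for $d\ge3$ remains open. We also do not know whether $d$ experiments, or a Lipschitz estimate in some $L_q$ with $q>0$, are available at every contrast below $K_*$. The proofs suggest comparing $K_*$ with the smallest contrast at which the determinant of a periodic corrector can vanish.

In the plane, it would be of interest to find the best exponent $q$ in Theorem \ref{plane} as a function of the contrast, and to treat multiply connected domains, where stream functions need not be single valued.

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., American Mathematical Society, 2006.

\bibitem{AC} G.~S. Alberti and Y. Capdeboscq, \emph{Lectures on elliptic methods for hybrid inverse problems}, Soci\'et\'e Math\'ematique de France, 2018.

\bibitem{ASS} G.~S. Alberti, S. Sanna, and M. Santacesaria, \emph{Inverse problems with a single random experiment}, arXiv:2612.13517, 2026.

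\bibitem{Alessandrini} G. Alessandrini, \emph{An identification problem for an elliptic equation in two variables}, Ann. Mat. Pura Appl. \textbf{145} (1986), 265--295.

\bibitem{AN1} G. Alessandrini and V. Nesi, \emph{Univalent $\sigma$-harmonic mappings}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 155--171.

\bibitem{AN2} G. Alessandrini and V. Nesi, \emph{Beltrami operators, non-symmetric elliptic equations and quantitative Jacobian bounds}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 47--67.

\bibitem{AN3} G. Alessandrini and V. Nesi, \emph{Quantitative estimates on Jacobians for hybrid inverse problems}, arXiv:1501.03005, 2015.

\bibitem{ABMS} H. Ammari, E. Bretin, P. Millien, and L. Seppecher, \emph{A direct linear inversion for discontinuous elastic parameters recovery from internal displacement information only}, Numer. Math. \textbf{147} (2021), 189--226.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

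\bibitem{AQ} P. Auscher and M. Qafsaoui, \emph{Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients}, Boll. Unione Mat. Ital. Sez. B \textbf{5} (2002), 487--509.

\bibitem{BN} M. Bachmayr and V.~K. Nguyen, \emph{Identifiability of diffusion coefficients for source terms of non-uniform sign}, Inverse Probl. Imaging \textbf{13} (2019), 1007--1021.

\bibitem{BU} G. Bal and G. Uhlmann, \emph{Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math. \textbf{66} (2013), 1629--1652.

\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova, and G. Welper, \emph{Diffusion coefficients estimation for elliptic partial differential equations}, SIAM J. Math. Anal. \textbf{49} (2017), 1570--1592.

\bibitem{BMN} M. Briane, G.~W. Milton, and V. Nesi, \emph{Change of sign of the corrector's determinant for homogenization in three-dimensional conductivity}, Arch. Ration. Mech. Anal. \textbf{173} (2004), 133--150.

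\bibitem{CN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. \textbf{182} (2015), 1093--1165.

\bibitem{CF} R.~R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{Galdi} G.~P. Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations: Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GR} L.~G. Gurov and Yu.~G. Reshetnyak, \emph{An analog of the concept of functions with bounded mean oscillation}, Siberian Math. J. \textbf{17} (1976), 417--422.

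\bibitem{HLO} T. Helin, M. Lassas, and L. Oksanen, \emph{An inverse problem for the wave equation with one measurement and the pseudorandom source}, Anal. PDE \textbf{5} (2012), 887--912.

\bibitem{MS} A. Marino and S. Spagnolo, \emph{Un tipo di approssimazione dell'operatore $\sum D_i(a_{ij}(x)D_j)$ con operatori $\sum D_j(\beta(x)D_j)$}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1969), 657--673.

\bibitem{Meyers} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem{Miller} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Ration. Mech. Anal. \textbf{54} (1974), 105--117.

\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997, pp.~21--43.

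\bibitem{OpenAI} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Plis} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{11} (1963), 95--100.

\bibitem{Richter} G.~R. Richter, \emph{An inverse problem for the steady state diffusion equation}, SIAM J. Appl. Math. \textbf{41} (1981), 210--221.

\end{thebibliography}

\end{document}
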